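\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\ev}{\mathbf e}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hsm}{\operatorname{Hilb}^{\mathrm{sm}}}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ann}{\operatorname{Ann}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Non-normal Secant Varieties of Arbitrarily Positive Embeddings}
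\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns the normality of the secant varieties $\sigma_r(X,L)$ of a smooth projective variety $X$ embedded by a sufficiently positive line bundle $L$. They are known to be normal when $\dim X\le 2$ or $r\le 3$, and the general case has remained open.

We give a negative answer. For every $X$ of dimension at least $5$ and every $r\ge 42$, the variety $\sigma_r(X,L)$ is non-normal for all sufficiently positive $L$. For Veronese embeddings we obtain an explicit range, which contains $\sigma_{42}(\nu_d(\PP^5))$ for all $d\ge 11$ and has members in every degree $d\ge3$.

The non-normal points are local generalized additive decompositions of small regularity. Near them, Hankel matrices identify the secant variety with a bundle over the variety of smoothable Gorenstein schemes. We show that the latter is not normal by collapsing a configuration of $42$ points obtained from the $41$st roots of unity.
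\end{abstract}

\maketitle

\section{Introduction}

Writing a tensor as a short sum of simple tensors amounts to locating it on a secant variety. If a very ample line bundle $L$ embeds a smooth complex projective variety $X$, the $r$-th secant variety $\sigma_r(X,L)$ is the closure of the union of the linear spans of $r$ points of $X$. For the Veronese variety $\nu_d(\PP^n)$, it consists of the degree-$d$ forms of border rank at most $r$.

Some singularities of $\sigma_r(X,L)$ are due to the embedding. Two secant spaces may meet unexpectedly, and this stops happening once $L$ is positive enough. Other singularities come from collisions of the $r$ points, and persist for every $L$. The first question about the persistent singularities is whether they are normal. We show that in general they are not.

\smallskip
\paragraph{\emph{State of the art.}}
Ullery \cite{Ullery} proved that $\sigma_2(X,L)$ is normal for sufficiently positive $L$, and Chou and Song \cite{ChouSong} showed that its singularities are Du Bois. Ein, Niu and Park \cite{ENP} established both properties for all secant varieties of curves of large degree, and asked for an extension of their results to higher dimension \cite[Problem 6.3]{ENP}. Choi, Lacini, Park and Sheridan \cite[Theorem A]{CLPS} proved normality for sufficiently positive $L$ when $\dim X\le2$ or $r\le3$. Effective results for $r\le 3$ are given in \cite{ChoiPark}.

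The remaining cases are tied to the Hilbert scheme of points. Building on \cite{BB}, it was shown in \cite{BK} and \cite[Theorem D]{CLPS} that an open part of $\sigma_r(X,L)$ has the same singularities as the variety of smoothable \emph{Gorenstein} subschemes of length $r$. For this reason the authors of \cite{CLPS} expect normality to fail when $\dim X$ and $r$ are large, but they point out that they know of no non-normal point on that variety. The non-normal secant varieties that they construct use line bundles which are not $(2r-1)$-very ample.

The pathologies of Hilbert schemes found in \cite{Jelisiejew,Lee} do not decide the question. Murphy's law up to retraction \cite{Jelisiejew} concerns the whole Hilbert scheme rather than its smoothable component. The non-Cohen--Macaulay point of the smoothable component found by Lee \cite{Lee} is not a Gorenstein scheme.

On the algebraic side, Barrilli, Mourrain and Taufer \cite{BMT} view a generalized additive decomposition as a polynomial-exponential series. They show that the kernel of one truncated Hankel matrix generates the ideal of its apolar scheme, as soon as the degree exceeds twice the \emph{regularity} of that scheme, whatever its length. See also \cite[Theorem 5.3]{IK}.

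\smallskip
\paragraph{\emph{Novel contributions.}}
We apply the principle of \cite{BMT} in families, and combine it with a new source of non-normal points. Write $\Hsm_r(X)$ for the smoothable component of the Hilbert scheme of $r$ points on $X$. Our main result is the following (see Theorems \ref{thm:hilb}, \ref{thm:secant} and \ref{thm:veronese}).

\smallskip
\noindent\textbf{Theorem.} {\it Let $X$ be a smooth complex projective variety of dimension $n\ge5$, and let $r\ge42$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Gorenstein locus of $\Hsm_r(X)$ is not normal.
\item If $L$ is a tensor product of two $r$-very ample line bundles, then $\sigma_r(X,L)$ is not normal. In particular, it is non-normal for every sufficiently positive $L$.
\item The variety $\sigma_r(\nu_d(\PP^n))$ is not normal if $r\le\binom{n+\lfloor (d-1)/2\rfloor}{n}$ and either $d\ge11$, or $d\ge3$ and $n\ge41$.
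\end{enumerate}}

\smallskip
To prove it, we take $r$ weighted points whose moments of order less than $e$ vanish, and shrink them to the origin. The limit remembers only the moment of order $e$. Suppose that this moment is stationary, to first order but not to second order, along some deformation of the points. Then the parametrization of the secant variety by configurations is locally finite and generically injective, but it is not an immersion. This is impossible over a normal point.

The main task is to find such a configuration with a Gorenstein limit. We obtain one in $\A^5$, with $e=5$ and $r=42$, by perturbing an orbit of the cyclic group of order $41$. Symmetry reduces the verification to small integer computations, all of which are displayed.

\smallskip
\paragraph{\emph{Paper structure.}}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:hankel} compares secant varieties with Hilbert schemes through Hankel operators. Section \ref{sec:collapse} proves the criterion for non-normality, and Section \ref{sec:config} constructs a configuration that satisfies it. The main theorem is deduced in Section \ref{sec:main}.

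\section{Preliminaries}\label{sec:prelim}

We work over $\C$. Let $\cS=\C[x_0,\dots,x_n]$ and $R=\C[x_1,\dots,x_n]$. We identify $\cS_d$ with $R_{\le d}$ by setting $x_0=1$. A polynomial is \emph{singular} at a point if it vanishes there together with its first derivatives.

\subsection{Duality}
For $\xi\in\A^n$, let $\ev_\xi\in R^*$ be the evaluation at $\xi$. The \emph{moment of order $j$} of $\varphi\in R^*$ is its restriction $\varphi_j\in R_j^*$.

Let $F\in R_e^*$ be nonzero, and extend it by zero to the other degrees. Put
$$\Ann(F)=\{p\in R\mid F(pq)=0\text{ for all }q\in R\},\qquad A_F=R/\Ann(F),\qquad Z_F=\operatorname{Spec}A_F.$$
The algebra $A_F$ is graded, Artinian and Gorenstein, and $F$ generates the module $A_F^*$. Its Hilbert function in degree $j$ is the rank of the catalecticant pairing $R_j\times R_{e-j}\to\C$, $(p,q)\mapsto F(pq)$. We refer to \cite{IK} for these facts.

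\subsection{Secant varieties and smoothable schemes}
We denote by $\hs_r(X,L)\subset H^0(L)^*$ the affine cone over $\sigma_r(X,L)$. Its dimension is at most $r(\dim X+1)$. It is normal at $\varphi\ne0$ if and only if $\sigma_r(X,L)$ is normal at $[\varphi]$. A line bundle is \emph{$k$-very ample} if every subscheme of length $k+1$ imposes independent conditions on its sections.

The variety $\Hsm_r(X)$ is the closure in $\Hilb_r(X)$ of the set of reduced subschemes, with its reduced structure. The next lemma is standard; compare \cite{BJ,Poonen}.

\begin{lemma}\label{lem:transfer}
Let $Z$ be a smoothable subscheme of length $r$ of a smooth quasi-projective variety $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Whether $\Hsm_r(X)$ is normal at $Z$ depends only on the algebra $\cO_Z$, and not on $X$ or on the embedding.
\item For $x\in X\setminus Z$, the variety $\Hsm_{r+1}(X)$ is normal at $Z\cup\{x\}$ if and only if $\Hsm_r(X)$ is normal at $Z$.
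\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathfrak A_r$ be the scheme of commutative unital algebra structures on $\C^r$. The pairs formed by $Z'\in\Hilb_r(X)$ and a basis of $\cO_{Z'}$ form a $\mathrm{GL}_r$-torsor over $\Hilb_r(X)$. This torsor is smooth over $\mathfrak A_r$, because an embedding of an affine scheme in the smooth variety $X$ lifts along infinitesimal deformations. Pullback by a smooth morphism commutes with taking reduced closures, and it preserves and reflects normality. Hence $\Hsm_r(X)$ is normal at $Z$ exactly when the closure of the set of reduced algebras in $\mathfrak A_r$ is normal at $\cO_Z$. This proves (i).

For (ii), the union map from $\Hsm_r(X)\times X$ to $\Hsm_{r+1}(X)$ is defined and \'etale near $(Z,x)$.
\end{proof}

We also use three facts from complex analytic geometry \cite{GR}. A variety is normal at a point if and only if its analytic germ is normal. A holomorphic map is finite near an isolated point of a fiber. A finite bimeromorphic map from a reduced space onto a normal space is an isomorphism.

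\section{Hankel operators in families}\label{sec:hankel}

In this section we show that the scheme recovered from a Hankel matrix in \cite{BMT} depends regularly on the tensor. Under a very ampleness hypothesis, the same local description is given in \cite{BK,CLPS}. Here the hypothesis involves only the scheme under consideration.

Let $X$ be a smooth projective variety and let $L=L_1\otimes L_2$ be very ample. The \emph{Hankel operator} of $\varphi\in H^0(L)^*$ is
$$H_\varphi:H^0(L_2)\to H^0(L_1)^*,\qquad H_\varphi(p)(q)=\varphi(pq).$$

\begin{theorem}\label{thm:local}
Let $Z\subset X$ be a Gorenstein subscheme of length $r$ which imposes independent conditions on $H^0(L_1)$ and on $H^0(L_2)$. Assume that $\cI_Z\otimes L_2$ is globally generated. Let $\varphi^0\in H^0(L|_Z)^*\subset H^0(L)^*$ generate $H^0(L|_Z)^*$ as an $\cO_Z$-module.

Then $\varphi^0\in\hs_r(X,L)$ if and only if $Z$ is smoothable. In that case, a neighborhood of $\varphi^0$ in $\hs_r(X,L)$ is isomorphic to a neighborhood of $(Z,0)$ in $\Hsm_r(X)\times\A^r$.
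\end{theorem}
\begin{proof}
Every scheme $Z'$ near $Z$ imposes independent conditions on the sections of $L_1$, $L_2$ and $L$. For smoothable $Z'$ near $Z$, the spaces $H^0(L|_{Z'})^*$ thus form a vector bundle $\mathcal B$ of rank $r$, with a morphism $\beta:\mathcal B\to\hs_r(X,L)$. In particular, $\varphi^0\in\hs_r(X,L)$ if $Z$ is smoothable.

Assume that $\varphi^0\in\hs_r(X,L)$. Since $\varphi^0$ is a generator, $H_{\varphi^0}$ has rank $r$ and kernel $H^0(\cI_Z\otimes L_2)$. The rank of $H_\varphi$ is at most $r$ on $\hs_r(X,L)$, so the kernels form a vector bundle on a neighborhood $U$ of $\varphi^0$. They cut out a closed subscheme of $U\times X$. Denote its fibers by $Z_\varphi$, so that $Z_{\varphi^0}=Z$. After shrinking $U$, this subscheme is finite over $U$ and its fibers have length at most $r$.

A general $\varphi\in U$ is a combination of evaluations at $r$ points. The sections of $L_2$ vanishing at these points lie in $\ker H_\varphi$ and have codimension at most $r$. So they form the whole kernel, and $Z_\varphi$ contains the $r$ points. By semicontinuity, every $Z_\varphi$ has length exactly $r$. As $U$ is reduced, the family is flat and gives a morphism $U\to\Hsm_r(X)$. Thus $Z$ is smoothable.

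The closed condition $\varphi\in H^0(L|_{Z_\varphi})^*$ holds for general $\varphi$, hence for all $\varphi$ near $\varphi^0$. Therefore $\varphi\mapsto(Z_\varphi,\varphi)$ is a right inverse of $\beta$. Conversely, let $(Z',\varphi)\in\mathcal B$ be near $(Z,\varphi^0)$. The inclusion $H^0(\cI_{Z'}\otimes L_2)\subseteq\ker H_\varphi$ is an equality by dimension. Hence $Z'\subseteq Z_\varphi$, and the two schemes coincide because their lengths agree. So $\beta$ is an isomorphism near $(Z,\varphi^0)$.
\end{proof}

\begin{remark}\label{rem:reg}
Suppose that $Z\subset\PP^n$ imposes independent conditions on forms of degree $c$. Then $\cI_Z$ is $(c+1)$-regular. For every $d\ge2c+1$, the hypotheses on $L_1=\cO(c)$ and $L_2=\cO(d-c)$ are therefore satisfied. This is the range of degrees considered in \cite{BMT}.
\end{remark}

\section{Collapsing weighted configurations}\label{sec:collapse}

In this section we give a sufficient condition for $\Hsm_r(\A^n)$ to be non-normal at a graded Gorenstein scheme. The degeneration is the classical one that sweeps out a cone by hyperplane sections \cite{Pinkham}. The use of singular hypersurfaces to test whether a decomposition is isolated comes from the theory of weak defectivity \cite{CC}.

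\subsection{Pinched configurations}
A \emph{weighted configuration} consists of weights $c_1,\dots,c_r\in\C\setminus\{0\}$ and vectors $p_1,\dots,p_r\in\C^{n+1}$ which define distinct points of $\PP^n$, not all on a line. We write $\partial_m$ for the derivative in the direction $m\in\C^{n+1}$.

\begin{definition}\label{def:pinched}
A weighted configuration is \emph{pinched in degree $e\ge2$} if the following conditions hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\sum_{i=1}^rc_iG(p_i)=0$ for every $G\in\cS_{e-1}$.
\item No nonzero form of degree $e-1$ is singular at $p_1,\dots,p_{r-1}$.
\item The tuples $(m_1,\dots,m_{r-1})$ of vectors in $\C^{n+1}$ such that
$$\sum_{i<r}c_i\,\partial_{m_i}G(p_i)=0\quad\text{for every }G\in\cS_e$$
form a vector space of dimension one.
\item For a generator $(m_i)$ of this space, there are $\lambda\in\cS_1$ and $G\in\cS_e$, with $G$ singular at $p_1,\dots,p_{r-1}$, such that
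$$\sum_{i<r}c_i\,\lambda(p_i)\,\partial^2_{m_i}G(p_i)\ne0.$$
\end{enumerate}
\end{definition}

Assume (P1), and let $h\in\cS_1$ vanish at none of the $p_i$. The functional
$$F_h:\cS_e\to\C,\qquad G\mapsto\sum_{i=1}^r\frac{c_i}{h(p_i)}\,G(p_i)$$
vanishes on $h\,\cS_{e-1}$. In coordinates with $x_0=h$, it is thus an element of $R_e^*$.

\subsection{A criterion for non-normality}

\begin{theorem}\label{thm:criterion}
Consider a weighted configuration of $r$ points which is pinched in degree $e$. Assume that $\dim A_{F_h}=r$ for general $h\in\cS_1$. Then, for general $h$, the Gorenstein scheme $Z_{F_h}$ is smoothable and $\Hsm_r(\A^n)$ is not normal at $Z_{F_h}$.
\end{theorem}
\begin{proof}
Call a line through two of the points a \emph{secant line}. A general $h$ has the following properties: it vanishes at no $p_i$; it vanishes at no intersection point of two distinct secant lines; (P4) holds with $\lambda=h$; and $\dim A_{F_h}=r$. Fix such an $h$ and put $F=F_h$.

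Choose coordinates such that $x_0=h$ and $p_i=h(p_i)\,(1,\xi_i^0)$ with $\xi_r^0=0$. In $\A^n$, no two distinct secant lines are parallel. Put $\gamma_i^0=c_ih(p_i)^{e-1}$. Let $\mathcal P$ be the space of tuples $q=(\gamma_i,\xi_i)_{i\le r}\in(\C\times\A^n)^r$ whose last entry is fixed equal to $(\gamma_r^0,0)$, and let $q^0=(\gamma_i^0,\xi_i^0)_i$. Define
$$\mu(q)=\sum_{i=1}^r\gamma_i\,\ev_{\xi_i}\in R^*.$$
By (P1), we have $\mu_j(q^0)=0$ for $j<e$, and $\mu_e(q^0)=F$.

\smallskip
\emph{Step 1: $q^0$ is isolated in its fiber under $\mu_{\le e}:\mathcal P\to R_{\le e}^*$, and $\mu_{\le e}$ is not an immersion at $q^0$.}
As local coordinates on $\mathcal P$ we may use vectors $p_i'$ near $p_i$, for $i<r$, determined by $\gamma_iG(1,\xi_i)=c_iG(p_i')/h(p_i)$ for all $G\in\cS_e$. The fiber is then defined by
\begin{equation}\label{eq:fiber}
\sum_{i<r}\frac{c_i}{h(p_i)}\big(G(p_i')-G(p_i)\big)=0\qquad\text{for all }G\in\cS_e.
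\end{equation}
By (P3), its tangent space is the line spanned by $(h(p_i)m_i)_i$. So its complete local ring is a quotient of $\C[[t]]$. If $q^0$ were not isolated, this ring would be $\C[[t]]$, and \eqref{eq:fiber} would have a solution $p_i'=p_i+t\,h(p_i)m_i+O(t^2)$. Take $G$ as in (P4). Since $G$ is singular at each $p_i$ with $i<r$, the coefficient of $t^2$ in \eqref{eq:fiber} is
$$\frac12\sum_{i<r}c_i\,h(p_i)\,\partial_{m_i}^2G(p_i)\neq0,$$
a contradiction.

\smallskip
\emph{Step 2: a map from a smooth germ to the secant variety.}
Define
$$D=\{(q,s,\theta)\in\mathcal P\times\C\times R_{\le e-1}^*\mid \mu_j(q)=s^{e-j}\theta_j\ \text{ for }0\le j<e\}.$$
By (P2), the map $\mu_{\le e-1}$ is a submersion at $q^0$. Hence $D\times\A^n$ is smooth at $o=(q^0,0,0,0)$, of dimension $\dim\mathcal P+1+n=r(n+1)$, and $s$ is part of a system of local coordinates.

Let $\psi(q,s,\theta)\in R^*$ have moments $\theta_j$ for $j<e$, and $s^{j-e}\mu_j(q)$ for $j\ge e$. Fix $d\ge2r+2e$ and define
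$$\Psi:D\times\A^n\to R_{\le d}^*,\qquad \Psi(q,s,\theta,v)(p)=\psi(q,s,\theta)\big(p(x+v)\big).$$
We have $\Psi(o)=F$, and
\begin{equation}\label{eq:Psi}
\Psi(q,s,\theta,v)=s^{-e}\sum_{i=1}^r\gamma_i\,\ev_{v+s\xi_i}\qquad\text{for }s\ne0.
\end{equation}
So $\Psi$ maps a neighborhood of $o$ into $\hs_r(\PP^n,\cO(d))$. For $s=0$ and $q$ near $q^0$, the value of $\Psi$ is a nonzero combination of derivatives of order at most $e$ at the point $v$. By the choice of $d$ and Hermite interpolation, two functionals of these kinds which agree on $R_{\le d}$ agree on all of $R$.

\smallskip
\emph{Step 3: $\Psi$ is finite at $o$, and is not an immersion there.}
Let $\Psi(q,s,\theta,v)=F$ at a point near $o$. Since $F$ is supported at the origin alone, we get $s=0$ and $v=0$. Then $\theta=0$ and $\mu_{\le e}(q)=\mu_{\le e}(q^0)$, so $q=q^0$ by Step 1. Thus $\Psi$ is finite at $o$.

Let $\tau\ne0$ lie in the kernel of the differential of $\mu_{\le e}$ at $q^0$. The vector $(\tau,0,0,0)$ is tangent to $D\times\A^n$ at $o$, and it is killed by $d\Psi$.

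\smallskip
\emph{Step 4: near $o$, the map $\Psi$ is injective on $\{s\ne0\}$.}
Otherwise there is a sequence of pairs of distinct points $(q,s,\theta,v)$ and $(q',s',\theta',v')$, with $ss'\ne0$, which tend to $o$ and have equal images. By \eqref{eq:Psi}, after passing to a subsequence, there is a fixed permutation $\pi$ such that
$$v+s\xi_i=v'+s'\xi'_{\pi(i)},\qquad s^{-e}\gamma_i=(s')^{-e}\gamma'_{\pi(i)}.$$
In the limit, $\xi_i^0-\xi_j^0$ is parallel to $\xi^0_{\pi(i)}-\xi^0_{\pi(j)}$ for all $i\ne j$. By the choice of $h$, the two secant lines coincide. So $\xi^0_{\pi(i)}$ lies on every secant line through $\xi_i^0$. As the points are not collinear, $\pi$ is the identity.

Taking $i=r$ gives $v=v'$ and $s^e=(s')^e$. Taking $i=1$ gives $s\xi_1=s'\xi_1'$, so $s/s'$ tends to $1$. Eventually $s=s'$, whence $q=q'$ and $\theta=\theta'$. This is a contradiction.

\smallskip
\emph{Conclusion.}
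Suppose that $\hs_r(\PP^n,\cO(d))$ is normal at $F$. Its germ is then irreducible, of dimension at most $r(n+1)$. By Step 3, $\Psi$ is a finite surjection onto this germ, and by Step 4 it is bimeromorphic. It is therefore an isomorphism, which contradicts Step 3.

So $\hs_r(\PP^n,\cO(d))$ is not normal at $F$. The scheme $Z_F$ has length $r$ and imposes independent conditions in degree $e$. Theorem \ref{thm:local} and Remark \ref{rem:reg} now give the statement.
\end{proof}

\section{A pinched configuration of 42 points}\label{sec:config}

In this section $n=e=5$. We prove the following result.

\begin{proposition}\label{prop:exists}
There is a weighted configuration of $42$ points in $\PP^5$, pinched in degree $5$, such that $A_{F_h}$ has Hilbert function $(1,5,15,15,5,1)$ for general $h$.
\end{proposition}

We begin with a symmetric configuration for which the space in (P3) has dimension $10$. We then deform it so that exactly one direction survives.

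\subsection{The cyclic configuration}
For $\alpha\in\N^5$, define its \emph{class}
$$\wt(\alpha)=\alpha_1+10\alpha_2+18\alpha_3+16\alpha_4+37\alpha_5\in\Z/41.$$
The coefficients are the powers of $10$, which has order $5$ modulo $41$. So the shift
$$\rho(\alpha_1,\dots,\alpha_5)=(\alpha_5,\alpha_1,\dots,\alpha_4)$$
multiplies classes by $10$. The nonzero classes fall into eight orbits $(k,10k,\dots,10^4k)$:
\begin{equation}\label{eq:orbits}
\begin{array}{lll}
(1,10,18,16,37),&(2,20,36,32,33),&(3,30,13,7,29),\\
(4,40,31,23,25),&(5,9,8,39,21),&(6,19,26,14,17),\\
(11,28,34,12,38),&(27,24,35,22,15).
\end{array}
\end{equation}

Let $\zeta$ range over the $41$st roots of unity. Let $T$ be the space of families $u=(u_\zeta)_\zeta$ of affine functions on $\C^5$, so that $\dim T=246$. Each $u\in T$ determines weights $c_\zeta$ and points $\xi_\zeta\in\A^5$ by
$$c_\zeta\,\xi_\zeta^\alpha=\zeta^{\wt(\alpha)}\exp u_\zeta(\alpha)\qquad\text{for all }\alpha\in\N^5.$$
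For $u$ near $0$, the \emph{configuration of $u$} consists of the $41$ vectors $p_\zeta=(1,\xi_\zeta)$ with weights $c_\zeta$, followed by $p_{42}=(1,0,\dots,0)$ with weight $-41$. At $u=0$ we have $c_\zeta=1$ and $\xi_\zeta=(\zeta,\zeta^{10},\zeta^{18},\zeta^{16},\zeta^{37})$. Put
$$\Phi:T\to R_{\le5}^*,\quad\Phi(u)=\frac1{41}\sum_\zeta c_\zeta\,\ev_{\xi_\zeta},\qquad Y=\{u\mid\Phi(u)=\ev_0\text{ on }R_{\le4}\}.$$

We restate Definition \ref{def:pinched} in these terms. Given $t\in T$, write $t_\zeta(\alpha)=\sum_{i=0}^5\tau_i\alpha_i$ with $\alpha_0=5-|\alpha|$. Let $m_\zeta$ be the coordinatewise product of $(\tau_0,\dots,\tau_5)$ and $p_\zeta$. For the monomial $M=x_0^{\alpha_0}x^\alpha$ we have
$$\partial_{m_\zeta}M(p_\zeta)=t_\zeta(\alpha)\,\xi_\zeta^\alpha,\qquad
\partial^2_{m_\zeta}M(p_\zeta)=\Big(t_\zeta(\alpha)^2-\sum_i\tau_i^2\alpha_i\Big)\xi_\zeta^\alpha.$$
Thus (P1) means that $u\in Y$, and (P3) means that $\dim\ker d\Phi_u=1$. The polynomials $G=\sum g_\alpha x^\alpha\in R_{\le5}$ singular at all $\xi_\zeta$ are those annihilated by the image of $d\Phi_u$. For such a $G$, the terms linear in $\alpha$ cancel, and the sum in (P4) equals
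\begin{equation}\label{eq:Q}
Q(u,t,G,\lambda)=\sum_\zeta c_\zeta\,\lambda(p_\zeta)\sum_\alpha g_\alpha\,t_\zeta(\alpha)^2\,\xi_\zeta^\alpha.
\end{equation}

We use the Fourier components $u^{(k)}$, $k\in\Z/41$, defined by $u_\zeta=\sum_ku^{(k)}\zeta^{-k}$. Then
\begin{equation}\label{eq:jets}
d\Phi_0(t)(x^\alpha)=t^{(\wt\alpha)}(\alpha),\qquad
d^2\Phi_0(y,t)(x^\alpha)=\sum_{j+k=\wt\alpha}y^{(j)}(\alpha)\,t^{(k)}(\alpha).
\end{equation}
The shift acts on $R$ by $\rho x^\alpha=x^{\rho\alpha}$, and on $T$ by $(\rho u)^{(10k)}=u^{(k)}\circ\rho^{-1}$. The map $\Phi$ is equivariant.

\subsection{First-order analysis}
For $i\in\Z/5$, let $w_i=\rho^iw_0$, where $w_0=(21,5,9,8,-2)$.

Table \ref{tab:classes} lists the exponents of degree at most $5$ in class $0$ and in one class from each orbit \eqref{eq:orbits}. Exponents are written as words, so that $01020$ stands for $x_2x_4^2$. The list is complete, because together with its shifts it accounts for $7+5\cdot49=252=\dim R_{\le5}$ monomials. In each row, elimination shows that the first five exponents lie on a unique affine hyperplane. It is given in the last column.

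\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{rlll}
\toprule
class&first five exponents&other exponents&hyperplane\\
\midrule
0&40001 14000 01400 00140 00014&00000 11111&$(1,1,1,1,1)\cdot\alpha=5$\\
1&10000 01020 01201 03011 00122&&$w_0\cdot\alpha=21$\\
2&20000 01002 11020 00104 00230&11201&$(10,18,16,-4,1)\cdot\alpha=20$\\
3&30000 01110 00031 11002 03101&00212 21020&$w_2\cdot\alpha=24$\\
4&40000 00013 11110 10031 21002&00320&$w_2\cdot\alpha=32$\\
5&01200 00121 50000 10013 21110&03010 00302&$w_2\cdot\alpha=40$\\
6&01001 00103 11200 00410 13010&10121&$(-11,13,7,-12,3)\cdot\alpha=16$\\
11&11000 00210 02020 10102 20120&02201&$(10,18,16,-4,1)\cdot\alpha=28$\\
27&11010 00220 00401 02030 10112&13001&$w_0\cdot\alpha=34$\\
\bottomrule
\end{tabular}
\medskip
\caption{Exponents of degree at most $5$, by class.}\label{tab:classes}
\end{table}

Let $\delta_i\in T$ have the single nonzero component $w_i\cdot\alpha-21$, in class $10^i$. Let $\varepsilon_i\in T$ have the single nonzero component $w_i\cdot\alpha-34$, in class $27\cdot10^i$. Consider also the following polynomials, indexed by their class:
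\begin{align*}
G_0&=x_1^4x_5+x_1x_2^4+x_2x_3^4+x_3x_4^4+x_4x_5^4-5x_1x_2x_3x_4x_5,\\
G_3&=x_1^3-x_2x_3x_4+x_4^3x_5-x_1x_2x_5^2+x_2^3x_3x_5-x_1^2x_2x_4^2,\\
G_5&=x_2x_3^2-x_2^3x_4-x_3x_4^2x_5-x_1^5-x_3^3x_5^2+x_1x_4x_5^3+2x_1^2x_2x_3x_4,\\
G_{27}&=x_1x_2^3x_5-x_1x_2x_4-x_2^2x_4^3-x_3^4x_5+2x_3^2x_4^2.
\end{align*}

\begin{lemma}\label{lem:first}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The ten vectors $\delta_i,\varepsilon_i$ form a basis of $K=\ker d\Phi_0$.
\item The sixteen polynomials $G_0,\rho^iG_3,\rho^iG_5,\rho^iG_{27}$ form a basis of the annihilator $N\subset R_{\le5}$ of the image of $d\Phi_0$.
\item The configuration of $0$ satisfies \textup{(P1)} and \textup{(P2)}. The space $Y$ is smooth at $0$, with tangent space
$$\{y\in T\mid y^{(\wt\alpha)}(\alpha)=0\text{ whenever }|\alpha|\le4\}.$$
\item For this configuration, the catalecticant pairing of $F_{x_0}$ on $R_2\times R_3$ has rank $15$.
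\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:jets}, a vector $t$ lies in $K$ exactly when each $t^{(k)}$ vanishes on the exponents of class $k$ and degree at most $5$. In every row of Table \ref{tab:classes} except those of classes $1$ and $27$, the sixth exponent is off the hyperplane. In these two rows all exponents are on it.

(ii) By (i), $\dim N=252-246+10=16$. Each $G_\kappa$ satisfies $\sum g_\alpha=0$ and $\sum g_\alpha\alpha=0$, so it lies in $N$. The sixteen polynomials have distinct classes and are therefore independent.

(iii) The only exponent of class $0$ and degree at most $4$ is zero, which gives (P1). Each polynomial in (ii) has degree $5$ and their classes are distinct, so $N\cap R_{\le4}=0$. This is (P2). It also says that the equations of $Y$ have independent differentials at $0$.

(iv) The functional $F_{x_0}$ is nonzero on a monomial of degree $5$ exactly when its class is $0$. The fifteen quadratic monomials have distinct classes, namely the orbits of $2$, $6$ and $11$. Hence the fifteen rows of the catalecticant matrix have disjoint supports. The opposite classes form the orbits of $5$, $27$ and $3$, and each of them contains a cubic monomial. So no row is zero.
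\end{proof}

\subsection{Second-order analysis}
For $y\in T$, $t\in K$ and $G\in N$, put
$$B(y,t,G)=\tfrac1{41}\,d^2\Phi_0(y,t)(G).$$
Write $t=\sum_i(a_i\delta_i+b_i\varepsilon_i)$, and let $\bar y^{(j)}\in\C^5$ be the linear part of the affine function $y^{(j)}$. For $G_\kappa=\sum g_\alpha x^\alpha$, formula \eqref{eq:jets} and the relations $\sum g_\alpha=0$, $\sum g_\alpha\alpha=0$ give
\begin{equation}\label{eq:B}
B(y,t,G_\kappa)=\sum_{i\in\Z/5}\Big(a_i\,\bar y^{(\kappa-10^i)}+b_i\,\bar y^{(\kappa-27\cdot10^i)}\Big)\cdot v_{\kappa,i},
\end{equation}
where $v_{\kappa,i}=\frac1{41}\sum_\alpha g_\alpha(w_i\cdot\alpha)\,\alpha$. These vectors and the relevant classes are listed in Table \ref{tab:vectors}.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccccc}
\toprule
$\kappa$&$i$&$v_{\kappa,i}$&$\kappa-10^i$&$\kappa-27\cdot10^i$\\
\midrule
0&any&$\rho^i(4,0,0,-1,-3)$&$40\cdot10^i$&$14\cdot10^i$\\
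\midrule
3&0&$(1,-1,0,-2,0)$&2&17\\
&1&$(-3,3,1,0,1)$&34&20\\
&2&$0$&26&9\\
&3&$(-2,-1,0,1,1)$&28&22\\
&4&$(-1,2,1,0,-1)$&7&29\\
\midrule
5&0&$(-6,2,2,2,0)$&4&19\\
&1&$(5,-3,0,-1,0)$&36&22\\
&2&$(0,3,-3,1,-2)$&28&11\\
&3&$(0,-1,1,0,2)$&30&24\\
&4&$(1,0,-3,1,1)$&9&31\\
\midrule
27&0&$0$&26&0\\
&1&$(1,1,0,-3,1)$&17&3\\
&2&$(0,0,-4,4,-2)$&9&33\\
&3&$(0,-2,4,-3,1)$&11&5\\
&4&$(1,3,-4,0,0)$&31&12\\
\bottomrule
\end{tabular}
\medskip
\caption{The data appearing in \eqref{eq:B}.}\label{tab:vectors}
\end{table}

We evaluate $B$ on five tangent vectors to $Y$. For $j\in\{2,3,5,6,27\}$, the affine function $\eta_j$ in Table \ref{tab:pairing} vanishes on the exponents of class $j$ and degree at most $4$. Let $y_j\in T$ have the component $\eta_j\circ\rho^{-i}$ in class $10^ij$ for each $i$, and no other components. Then $y_j$ is $\rho$-invariant, and it is tangent to $Y$ by Lemma \ref{lem:first}(iii). Substitution in \eqref{eq:B} gives the remaining columns of Table \ref{tab:pairing}. By invariance, $B(y_j,t,\rho^lG_\kappa)$ is obtained from $B(y_j,t,G_\kappa)$ by adding $l$ to the indices of the $a_i$ and $b_i$.

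\begin{table}[ht]
\centering\small
\begin{tabular}{rlcccc}
\toprule
$j$&$\eta_j(\alpha)$&$G_0$&$G_3$&$G_5$&$G_{27}$\\
\midrule
2&$(0,2,0,-1,-1)\cdot\alpha$&0&$4b_1$&$-4a_1$&0\\
3&$(1,2,0,1,0)\cdot\alpha-3$&0&$-2b_4$&$3a_3$&0\\
5&$(0,1,1,0,2)\cdot\alpha-3$&0&0&0&$4b_3$\\
6&$(-2,1,1,0,0)\cdot\alpha-1$&$3\sum_ib_i$&0&0&0\\
27&$(1,-1,0,0,0)\cdot\alpha$&0&0&$-b_1-2b_3$&0\\
\bottomrule
\end{tabular}
\medskip
\caption{The values $B(y_j,t,G_\kappa)$ for $t=\sum_i(a_i\delta_i+b_i\varepsilon_i)$.}\label{tab:pairing}
\end{table}

\begin{example}
We carry out the row of $y_2$. Its components lie in the classes $2,20,36,32,33$. Among these, Table \ref{tab:vectors} contains $2$ and $20$ for $\kappa=3$, then $36$ for $\kappa=5$, and $33$ for $\kappa=27$. The four scalar products are
\begin{align*}
(0,2,0,-1,-1)\cdot v_{3,0}&=0,&(-1,0,2,0,-1)\cdot v_{3,1}&=4,\\
(-1,-1,0,2,0)\cdot v_{5,1}&=-4,&(2,0,-1,-1,0)\cdot v_{27,2}&=0.
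\end{align*}
They are the coefficients of $a_0$, $b_1$, $a_1$ and $b_2$, respectively.
\end{example}

\begin{lemma}\label{lem:second}
Let $\varepsilon=\sum_i\varepsilon_i$ and $y=y_2+2y_3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functionals $B(y_j,\varepsilon,\cdot)$, for $j\in\{2,5,6,27\}$, form a basis of the space $(N^*)^\rho$ of invariant functionals on $N$.
\item The map $K\to N^*$, $t\mapsto B(y,t,\cdot)$, has kernel $\C\varepsilon$. Its image annihilates $G_{27}$.
\item $Q(0,\varepsilon,G_{27},x_2)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The values on $G_0,G_3,G_5,G_{27}$ are coordinates on $(N^*)^\rho$. By Table \ref{tab:pairing}, the four functionals are $(0,4,0,0)$, $(0,0,0,4)$, $(15,0,0,0)$ and $(0,0,-3,0)$.

(ii) The functional $B(y,t,\cdot)$ vanishes on $G_0$ and on every $\rho^lG_{27}$. Its other values are
$$B(y,t,\rho^lG_3)=4b_{l+1}-4b_{l+4},\qquad B(y,t,\rho^lG_5)=-4a_{l+1}+6a_{l+3}.$$
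The first five vanish exactly when all $b_i$ are equal. The last five vanish exactly when all $a_i$ are zero, because $4^5\ne6^5$.

(iii) At $u=0$ we have $x_2(p_\zeta)=\zeta^{10}$. Summing over $\zeta$ in \eqref{eq:Q} keeps the products of two components of $\varepsilon$ whose classes add up to $27+10=37$. Among $27,24,35,22,15$, the only such pair is $\{22,15\}$, coming from $\varepsilon_3$ and $\varepsilon_4$. Since $w_4=(5,9,8,-2,21)$, we obtain
\begin{align*}
Q(0,\varepsilon,G_{27},x_2)&=2\cdot41\sum_\alpha g_\alpha(w_3\cdot\alpha)(w_4\cdot\alpha)\\
&=2\cdot41^2\,(w_4\cdot v_{27,3})=2\cdot41^3.\qedhere
\end{align*}
\end{proof}

\subsection{The perturbation}

\begin{proof}[Proof of Proposition \ref{prop:exists}]
Choose $\rho$-stable decompositions $T=K\oplus K'$ and $R_{\le5}=N\oplus N'$. Write the map $d\Phi_u:K\oplus K'\to N^*\oplus(N')^*$ in blocks:
$$d\Phi_u=\begin{pmatrix}M_{11}(u)&M_{12}(u)\\M_{21}(u)&M_{22}(u)\end{pmatrix}.$$
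At $u=0$, the block $M_{22}$ is invertible and the other blocks vanish. For $u$ near $0$, consider the Schur complement
$$S(u)=M_{11}-M_{12}M_{22}^{-1}M_{21}:K\to N^*.$$
It satisfies $S(0)=0$ and $dS_0(z)=41\,B(z,\cdot,\cdot)$ for $z\in T$. The map $t\mapsto t-M_{22}^{-1}M_{21}t$ identifies $\ker S(u)$ with $\ker d\Phi_u$. The transposed construction identifies the annihilator of the image of $S(u)$ in $N$ with the annihilator of the image of $d\Phi_u$. As $u\to0$, these maps tend to the inclusions of $K$ and $N$.

The fixed locus $Y^\rho$ is smooth at $0$, and its tangent space consists of the invariant tangent vectors to $Y$. For $u\in Y^\rho$ the map $S(u)$ is equivariant, so we have a holomorphic germ
$$Y^\rho\to(N^*)^\rho,\qquad u\mapsto S(u)\varepsilon.$$
By Lemma \ref{lem:second}(i), it is a submersion at $0$. By Lemma \ref{lem:second}(ii), its differential kills $y$. Hence there is a holomorphic arc $u(s)$ in $Y^\rho$ with
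$$u(0)=0,\qquad u'(0)=y,\qquad S(u(s))\,\varepsilon=0.$$

The maps $S(u(s))/s$ have rank at most $9$. They tend to $41\,B(y,\cdot,\cdot)$, which has rank $9$. So the family, completed by its limit, has constant rank $9$ near $s=0$. This has two consequences for small $s\ne0$. First, $\ker d\Phi_{u(s)}$ is spanned by a single vector $t(s)$, and we may take $t(s)\to\varepsilon$. Second, the annihilators of the images form a vector bundle whose fiber at $s=0$ contains $G_{27}$. There are therefore polynomials $G(s)\to G_{27}$ which are singular at the $41$ points $\xi_\zeta$ of $u(s)$.

By Lemma \ref{lem:second}(iii) and continuity, $Q(u(s),t(s),G(s),x_2)\ne0$ for small $s\neq0$. Thus the configuration of $u(s)$ satisfies (P3) and (P4). It satisfies (P1) because $u(s)\in Y$, and it satisfies the open condition (P2) by Lemma \ref{lem:first}(iii).

Finally, by Lemma \ref{lem:first}(iv), the pairing of $F_{x_0}$ on $R_2\times R_3$ still has the maximal rank $15$ for small $s$. For fixed $s$, the same then holds for $F_h$ with $h$ general. So $\Ann(F_h)$ contains no nonzero quadric, and hence no nonzero linear form. By symmetry, the Hilbert function of $A_{F_h}$ is $(1,5,15,15,5,1)$.
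\end{proof}

\section{Non-normal secant varieties}\label{sec:main}

In this section we prove the theorem stated in the introduction. The Hilbert function in Proposition \ref{prop:exists} sums to $42$, so Theorem \ref{thm:criterion} applies. It provides a smoothable Gorenstein scheme $Z_0=Z_F\subset\A^5$ of length $42$, with $F\in R_5^*$, at which $\Hsm_{42}(\A^5)$ is not normal.

\begin{theorem}\label{thm:hilb}
Let $X$ be a smooth quasi-projective variety of dimension at least $5$, and let $r\ge42$. Then $Z_0$ embeds in $X$. If $Z\subset X$ is the disjoint union of any copy of $Z_0$ and $r-42$ reduced points, then $Z$ is smoothable and Gorenstein, and $\Hsm_r(X)$ is not normal at $Z$.
\end{theorem}
\begin{proof}
The scheme $Z_0$ is local of embedding dimension $5$, so it embeds at any point of $X$. The rest follows from Lemma \ref{lem:transfer}, whose proof also shows that smoothability does not depend on the embedding.
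\end{proof}

\begin{theorem}\label{thm:secant}
Let $X$ be a smooth projective variety of dimension at least $5$, and let $r\ge42$. If $L=L_1\otimes L_2$, where $L_1$ and $L_2$ are $r$-very ample, then $\sigma_r(X,L)$ is not normal.
\end{theorem}
\begin{proof}
Take $Z$ as in Theorem \ref{thm:hilb}. It imposes independent conditions on the sections of $L_1$ and of $L_2$. The sheaf $\cI_Z\otimes L_2$ is globally generated, since otherwise its sections would all vanish on a subscheme of length $r+1$. As $Z$ is Gorenstein, the module $H^0(L|_Z)^*$ has a generator $\varphi^0$. By Theorems \ref{thm:local} and \ref{thm:hilb}, the cone $\hs_r(X,L)$ is not normal at $\varphi^0$.
\end{proof}

\begin{remark}
Every sufficiently positive line bundle is a product as in Theorem \ref{thm:secant}. The conclusion also holds for every $(2r-1)$-very ample $L$. Indeed, for such $L$, the Embedding Theorem of \cite{CLPS} shows that $\sigma_r(X,L)$ is non-normal as soon as the Gorenstein locus of $\Hsm_r(X)$ is. In all these cases, $\sigma_r(X,L)$ is not projectively normal and does not have rational singularities.
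\end{remark}

For Veronese varieties, the required degree is governed by the regularity of $Z_0$, which is much smaller than its length.

\begin{theorem}\label{thm:veronese}
Let $c=\lfloor\frac{d-1}2\rfloor$ and $42\le r\le\binom{n+c}{n}$. Assume that $n\ge5$ and $d\ge11$, or that $n\ge41$ and $d\ge3$. Then $\sigma_r(\nu_d(\PP^n))$ is not normal.
\end{theorem}
\begin{proof}
In the first case, embed $Z_0\subset\A^5\subset\PP^n$. Since $A_F$ vanishes in degrees above $5$, this scheme imposes independent conditions in degree $5\le c$. In the second case, embed $Z_0\subset\A^{41}\subset\PP^n$ by a vector space basis of its maximal ideal. It then imposes independent conditions in degree $1\le c$.

In both cases, add $r-42$ general points. Since $r\le\dim\cS_c$, the resulting scheme $Z$ still imposes independent conditions in degree $c$. We conclude by Remark \ref{rem:reg} and Theorems \ref{thm:local} and \ref{thm:hilb}.
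\end{proof}

\begin{example}
Let $\omega\in\C[x_1,\dots,x_5]_5$ correspond to $F$ under apolarity. For every $d\ge11$, the form $f=\omega\,x_0^{d-5}$ is a generalized additive decomposition with a single term, of size $42$ and regularity $5$. By \cite{BMT}, this is its unique minimal decomposition, and $Z_0$ is its unique minimal apolar scheme. Nevertheless, $\sigma_{42}(\nu_d(\PP^5))$ is not normal at $[f]$.
\end{example}

\section*{Conclusions and Limitations}

The normality theorems for secant varieties of curves and surfaces do not extend to all dimensions. From dimension $5$ and order $42$ onwards, normality fails for every smooth projective variety and every sufficiently positive embedding. The failure takes place at tensors with a unique minimal apolar scheme, and it is inherited from the variety of smoothable Gorenstein schemes.

Our results leave the following points open.
\begin{itemize}
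\item We do not treat dimensions $3$ and $4$. In dimension $3$ the Gorenstein locus of the Hilbert scheme is smooth, so a non-normal point of the secant variety would have to lie outside the range of Theorem \ref{thm:local}. For the Gorenstein locus itself, only dimension $4$ remains undecided.
\item We do not claim that $42$ is the smallest order at which normality fails. Theorem \ref{thm:criterion} applies to any pinched configuration with a Gorenstein limit of the same length, and smaller ones may exist in higher dimension.
\item The cyclic configuration and the direction of its perturbation are explicit. The quintic $\omega$ comes from the implicit function theorem and a general choice of hyperplane, and we have not computed its coefficients.
\end{itemize}

\end{document}
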